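\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Ml}{\mathcal{M}_\ell}
\newcommand{\Al}{\mathcal{A}_\ell}
\newcommand{\Mr}{\mathcal{M}_r}
\newcommand{\Ar}{\mathcal{A}_r}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\htimes}{\otimes_h}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[One-Sided Multipliers of Haagerup Tensor Products]{One-Sided Multipliers of Haagerup Tensor Products:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blecher and Zarikian showed that if $\A$ and $\B$ are unital $C^*$-algebras other than $\C$, then the left and right adjointable multiplier algebras of $\A \htimes \B$ are $\A$ and $\B$. We give a short proof, based on the norm of a single column with three entries. It applies to all one-sided multipliers, adjointable or not. A variant computes the left multipliers of $\A \htimes Y$ for every nonzero operator space $Y$.
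\end{abstract}

\maketitle

\section{Introduction}

One-sided multipliers of operator spaces were introduced in \cite{Shilov}, and were linked to one-sided $M$-ideals in \cite{BEZ}. The memoir \cite{BZ} of Blecher and Zarikian develops the resulting calculus. It is a reference work, and it labels no single result as its main theorem. We take as its main theorem the most demanding computation of its central section, Theorem 5.8.3 in the arXiv version: if $\A$ and $\B$ are unital $C^*$-algebras, both different from $\C$, then
\[
	\Al(\A \htimes \B) \cong \A \quad \text{and} \quad \Ar(\A \htimes \B) \cong \B .
\]
This is the source of their result that any two unital $C^*$-algebras occur as the left and right adjointable multiplier algebras of one operator space.

The proof in \cite{BZ} treats a selfadjoint multiplier $T$. A numerical range argument shows that $T(1 \otimes 1)$ is Hermitian in the Banach algebra $\A \htimes \B$. The classification of these Hermitians in \cite{Bgeo} then gives $T(1 \otimes 1) = h \otimes 1 + 1 \otimes k$. Next, the commutation of left with right multipliers and a lemma from \cite{BSZ} identify $T$ as multiplication by this element. A second use of the classification shows that $k$ is a scalar. Almus, Blecher and Sharma \cite[Section 6]{ABS} follow the same plan for nonselfadjoint algebras. A different route is suggested by the remark of Blecher and Magajna \cite[Section 3]{BM} that the $C^*$-envelope of $\A \htimes \B$ is the full free product. That route would need the description of multipliers by the Shilov boundary, and a further argument inside the free product.

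Our proof uses no Hermitians, no commutation theorem, no envelopes and no free products. It starts from the definition of a multiplier, and the only theorem of operator space theory that it quotes is the textbook factorization of complete contractions. The point is that if $a$ is selfadjoint and not invertible, then one norm estimate forces $T(a \otimes b) \in \A \otimes b$ (Lemma \ref{key}). Such elements $a$ span $\A$ exactly when $\A \neq \C$, and the rest is little more than linear algebra. Since $T$ is never assumed selfadjoint, we obtain the stronger statement $\Ml(\A \htimes \B) \cong \A$.

Section 2 contains definitions and standard facts. The theorem is proved in Section 3. Section 4, which is not needed for that proof, replaces $\B$ by an arbitrary operator space.

Throughout, $\A$ and $\B$ are nonzero unital $C^*$-algebras, and $X$ and $Y$ are nonzero operator spaces. We regard $\A \subset B(H)$ in its universal representation, so that every state of $\A$ has the form $\omega_\zeta(a) = \langle a\zeta, \zeta \rangle$ for a unit vector $\zeta \in H$. Linear maps are applied to matrices entrywise. We write $\A \otimes y$ for the subspace $\{a \otimes y : a \in \A\}$.

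\section{Preliminaries}

\subsection{One-Sided Multipliers}

A map $T : X \to X$ is a \emph{left multiplier} if there are a linear complete isometry $\sigma : X \to B(L)$ and an operator $S \in B(L)$ with $\sigma(Tx) = S\sigma(x)$ for all $x \in X$. One calls $(\sigma,S)$ an \emph{implementing pair}, and the multiplier norm of $T$ is the infimum of $\|S\|$ over all such pairs. If some pair also satisfies $S^*\sigma(X) \subset \sigma(X)$, then $T$ is \emph{adjointable}, and $T^\star$ is the multiplier implemented by $(\sigma,S^*)$. (See \cite[Section 4]{Shilov} for the equivalent forms of these definitions.) The left multipliers form the algebra $\Ml(X)$, and the adjointable ones form the $C^*$-algebra $\Al(X)$. The algebras $\Mr(X)$ and $\Ar(X)$ are defined by $\sigma(Tx) = \sigma(x)S$, and carry the reverse of the composition product.

Suppose that $T$ has an implementing pair with $\|S\| \leq 1$. If $x$ and $x'$ are matrices over $X$ with the same number of columns, then
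\begin{equation} \label{col}
	\left\| \begin{bmatrix} Tx \\ x' \end{bmatrix} \right\| \leq \left\| \begin{bmatrix} x \\ x' \end{bmatrix} \right\| .
\end{equation}
Indeed, after applying $\sigma$, the first matrix is the second multiplied on the left by $S \oplus \cdots \oplus S \oplus I \oplus \cdots \oplus I$. This is the trivial direction of \cite[Theorem 4.6]{BEZ}. The converse will not be used.

\subsection{The Haagerup Tensor Product} \label{haag}

The Haagerup norm of a matrix $x$ over the algebraic tensor product $\A \otimes Y$ is the infimum of $\|a\| \|y\|$ over all factorizations
\[
	x = a \odot y = \Big[ \sum_k a_{ik} \otimes y_{kj} \Big] ,
\]
where $a$ and $y$ are rectangular matrices over $\A$ and $Y$. The completion is $\A \htimes Y$. It follows from the definition that the slice maps $\Id \otimes g$, for $g \in Y^*$ of norm one, are completely contractive. Hence $a \mapsto a \otimes y$ is a complete isometry if $\|y\| = 1$. It also follows that $a \otimes y \mapsto \pi(a)\beta(y)$ is completely contractive whenever $\pi$ and $\beta$ are complete contractions whose values can be multiplied.

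We quote the converse of the last statement. It is the Christensen--Sinclair--Paulsen--Smith theorem combined with the representation theorem for completely bounded maps (see \cite[Sections 1.2 and 1.5]{BLM} or \cite[Chapters 8 and 17]{Paulsen}).

\begin{theorem} \label{csps}
Every complete contraction $\sigma_0 : \A \htimes Y \to B(L_0)$ has the form $\sigma_0(a \otimes y) = U\pi(a)\beta(y)$. Here $\pi : \A \to B(L)$ is a unital $*$-representation, $\beta : Y \to B(L_0,L)$ is a complete contraction, and $U : L \to L_0$ is a contraction.
\end{theorem}

The next two consequences are well known, and we include their proofs. For $h \in \A$, let $\lambda(h)$ be the bounded map on $\A \htimes Y$ given by $a \otimes y \mapsto ha \otimes y$.

\begin{lemma} \label{easy}
The map $\lambda$ is an isometric $*$-homomorphism of $\A$ into $\Al(\A \htimes Y)$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{csps} to a complete isometry $\sigma_0$, and put $\sigma(a \otimes y) = \pi(a)\beta(y)$. Then $\sigma$ is completely contractive and $\sigma_0 = U\sigma(\cdot)$, so $\sigma$ is a complete isometry. Regard its range as lying in a corner of $B(L \oplus L_0)$. The pair $(\sigma, \pi(h) \oplus 0)$ implements $\lambda(h)$, for every $h$. Thus $\lambda(h)$ is adjointable, $\lambda(h)^\star = \lambda(h^*)$, and the multiplier norm of $\lambda(h)$ is at most $\|h\|$. Evaluating at $1 \otimes y$ gives equality.
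\end{proof}

\begin{lemma} \label{slice}
Let $w \in \A \htimes Y$ and $0 \neq y \in Y$. Suppose that $(f \otimes g)(w) = 0$ for every state $f$ of $\A$ and every $g \in Y^*$ with $g(y) = 0$. Then $w \in \A \otimes y$.
\end{lemma}

\begin{proof}
Choose $g_0 \in Y^*$ with $g_0(y) = 1$, and put $w' = w - (\Id \otimes g_0)(w) \otimes y$. The states span $\A^*$, and $g - g(y)g_0$ vanishes at $y$ for every $g \in Y^*$. So every product functional vanishes at $w'$.

By Theorem \ref{csps} with $L_0 = \C$, any contractive functional has the form $F(a \otimes z) = U\pi(a)\beta(z)$. For a finite rank projection $Q$ on $L$, the functional $F_Q(a \otimes z) = U\pi(a)Q\beta(z)$ is contractive, and is a finite sum of product functionals. As $Q$ increases to $I$, we have $F_Q \to F$ on elementary tensors, and hence everywhere. Thus $F(w') = 0$ for all $F$, and $w' = 0$.
\end{proof}

\section{Multipliers of $\A \htimes \B$}

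\subsection{Test Maps}

Call a linear map $\beta$ from $Y$ into a Hilbert space \emph{column contractive} if
\[
	\sum_{i=1}^n \|\beta(y_i)\|^2 \leq \|y\|^2
\]
for every finite column $y$ with entries $y_1, \dots, y_n \in Y$. The following maps will supply our lower bound for the norm of a column.

\begin{lemma} \label{test}
Let $\beta : Y \to K$ be column contractive, and let $g(y) = \langle \beta(y), \kappa \rangle$ for some $\kappa \in K$. Let $\eta, \zeta \in H$ be unit vectors. Then there is a column contractive map $\varphi : \A \htimes Y \to H \otimes K$ such that:
\begin{enumerate}
\item[(i)] $\|\varphi(u \otimes y)\| = \|\beta(y)\|$ if $u \in \A$ is unitary.
\item[(ii)] $\varphi(a \otimes y) = a\eta \otimes \beta(y)$ if $g(y) = 0$.
\item[(iii)] If $\varphi(w) = 0$, then $(\omega_\zeta \otimes g)(w) = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection onto $\C\kappa$. The map $V : K \to H \otimes K$ given by $Vk = \eta \otimes (I-P)k + \zeta \otimes Pk$ is an isometry. Put
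\[
	\varphi(a \otimes y) = (a \otimes I)V\beta(y) = a\eta \otimes (I-P)\beta(y) + a\zeta \otimes P\beta(y).
\]
If a column $x$ factors as $a \odot y$, then $\varphi(x)$ is the matrix $[a_{ik} \otimes I]$ applied to the vector $[V\beta(y_k)]$. Its Hilbert space norm is therefore at most $\|a\| \|y\|$. So $\varphi$ extends to a column contractive map on $\A \htimes Y$. Items (i) and (ii) are read off from the displayed formula. The formula also gives $\langle \varphi(w), \zeta \otimes \kappa \rangle = (\omega_\zeta \otimes g)(w)$, and hence (iii).
\end{proof}

\subsection{The Main Theorem}

\begin{lemma} \label{key}
Let $T \in \Ml(\A \htimes \B)$, and let $a \in \A$ be selfadjoint and not invertible. Then $T(a \otimes b) \in \A \otimes b$ for every $b \in \B$.
\end{lemma}

\begin{proof}
By scaling, we may assume that $T$ satisfies (\ref{col}), that $\|a\| \leq 1$, and that $\|b\| = 1$. Since $0$ is in the spectrum of $a$, some state vanishes at $a^2$. So there is a unit vector $\eta \in H$ with $a\eta = 0$.

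Fix a unit vector $\zeta \in H$, and $g \in \B^*$ with $g(b) = 0$. As $g$ is a linear combination of states, we can write $g = \langle \rho(\cdot)\xi, \kappa \rangle$ with $\rho$ a unital $*$-representation and $\xi$ a unit vector. The map $\beta = \rho(\cdot)\xi$ is column contractive. Let $\varphi$ be the map given by Lemma \ref{test}.

Put $c = (1 - a^2)^{1/2}$ and $d = (1 - b^*b)^{1/2}$. Since $c\eta = \eta$, items (ii) and (i) of that lemma give
\[
	\|\varphi(c \otimes b)\|^2 + \|\varphi(1 \otimes d)\|^2 = \|\rho(b)\xi\|^2 + \|\rho(d)\xi\|^2 = 1 .
\]
Using first that $\varphi$ is column contractive, and then (\ref{col}), we obtain
\[
	\|\varphi(T(a \otimes b))\|^2 + 1
	\leq \left\| \begin{bmatrix} T(a \otimes b) \\ c \otimes b \\ 1 \otimes d \end{bmatrix} \right\|^2
	\leq \left\| \begin{bmatrix} a & 0 \\ c & 0 \\ 0 & 1 \end{bmatrix} \odot \begin{bmatrix} b \\ d \end{bmatrix} \right\|^2
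	\leq 1 ,
\]
because both factors in the product are isometries. Thus $\varphi(T(a \otimes b)) = 0$, and so $(\omega_\zeta \otimes g)(T(a \otimes b)) = 0$ by (iii). Now apply Lemma \ref{slice}.
\end{proof}

The remaining step uses nothing about the second factor.

\begin{lemma} \label{finish}
Let $\A \neq \C$ and $T \in \Ml(\A \htimes Y)$. Suppose that $T(a \otimes y) \in \A \otimes y$ for all $y \in Y$ and all noninvertible selfadjoint $a \in \A$. Then $T = \lambda(h)$ for some $h \in \A$.
\end{lemma}

\begin{proof}
Some selfadjoint $k \in \A$ has two distinct spectral values $s$ and $t$. So $1$ is a multiple of $(k - s1) - (k - t1)$, a difference of noninvertible selfadjoint elements. Every selfadjoint element becomes noninvertible on subtracting a suitable real scalar. Hence the noninvertible selfadjoint elements span $\A$.

Thus for each $y \neq 0$ there is a linear map $R_y : \A \to \A$ with $T(a \otimes y) = R_y(a) \otimes y$. Clearly $R_y = R_z$ if $y$ and $z$ are proportional. If they are independent, then expanding $T(a \otimes (y+z))$ gives $R_y = R_{y+z} = R_z$. So all the $R_y$ equal one map $R$.

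We may assume that $T$ satisfies (\ref{col}). Then so does $R$, since $a \mapsto a \otimes y$ is a complete isometry for $\|y\| = 1$. Given $a \in \A$, choose $\varepsilon > 0$ so that the row $v = \varepsilon \begin{bmatrix} a & 1 \end{bmatrix}$ is a contraction. Applying (\ref{col}) to $v$ and $(I_2 - v^*v)^{1/2}$ gives $\|R(v)^*R(v) + I_2 - v^*v\| \leq 1$, so that $R(v)^*R(v) \leq v^*v$. Since $v$ annihilates the column $\left[\begin{smallmatrix} 1 \\ -a \end{smallmatrix}\right]$, so does $R(v)$. That is, $R(a) = R(1)a$, and $T = \lambda(R(1))$.
\end{proof}

\begin{theorem} \label{main}
Let $\A$ and $\B$ be unital $C^*$-algebras.
\begin{enumerate}
\item[(i)] If $\A \neq \C$, then $\Ml(\A \htimes \B) = \Al(\A \htimes \B) \cong \A$.
\item[(ii)] If $\B \neq \C$, then $\Mr(\A \htimes \B) = \Ar(\A \htimes \B) \cong \B$.
\end{enumerate}
The isomorphisms are the $*$-isomorphisms given by left multiplication on the first factor, and by right multiplication on the second.
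\end{theorem}

\begin{proof}
(i) By Lemmas \ref{key} and \ref{finish} we have $\Ml(\A \htimes \B) \subset \lambda(\A)$. Lemma \ref{easy} gives the rest.

(ii) Since $\|a\| \|b\| = \|b^*\| \|a^*\|$ for matrices $a$ and $b$, the formula $j(a \otimes b) = b^* \otimes a^*$ defines a conjugate linear bijection $j : \A \htimes \B \to \B \htimes \A$ with $\|[j(x_{ki})]\| = \|[x_{ik}]\|$. Hence the relation $\sigma'(j(x)) = \sigma(x)^*$ matches the complete isometries $\sigma$ on $\A \htimes \B$ with the complete isometries $\sigma'$ on $\B \htimes \A$. The pair $(\sigma,S)$ implements $T$ as a right multiplier exactly when $(\sigma',S^*)$ implements $jTj^{-1}$ as a left multiplier. This correspondence preserves adjointability and adjoints, and it takes $a \otimes b \mapsto a \otimes bk$ to $\lambda(k^*)$. So (ii) follows from (i) applied to $\B \htimes \A$.
\end{proof}

{\bf Remarks.} 1) The hypothesis in (i) is needed, since $\C \htimes \B = \B$ and $\Al(\B) \cong \B$.

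2) The last paragraph of the proof of Lemma \ref{finish} proves the known identity $\Ml(\A) = \A$. Completing a contraction to an isometry is a standard device for such questions. Compare \cite[Lemma 4.1]{BSZ}, which plays the corresponding role in \cite{BZ}.

\section{An Arbitrary Second Factor}

\subsection{Maximal Forms}

The $C^*$-structure of $\B$ entered Lemma \ref{key} through the choice of $\beta$ and the element $d$. For a general operator space we replace these by a maximality argument. This is a one-vector analogue of the maximal dilations of Dritschel and McCullough \cite{DM}, although no result of theirs is needed. We begin with a standard application of the Hahn--Banach theorem (cf.\ \cite[Section 2.3]{ER}).

\begin{lemma} \label{state}
Let $\sigma : X \to B(L)$ be a complete isometry, and let $\varphi$ be a column contractive map on $X$. Then there is a state $f$ of $B(L)$ with $\|\varphi(x)\|^2 \leq f(\sigma(x)^*\sigma(x))$ for all $x \in X$.
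\end{lemma}

\begin{proof}
The finite sums $\sum_i \big( \sigma(x_i)^*\sigma(x_i) - \|\varphi(x_i)\|^2 I \big)$ form a convex cone of selfadjoint operators. Since $\varphi$ is column contractive, this cone misses the open cone of negative invertible operators. Take a nonzero real functional which is nonnegative on the first cone and nonpositive on the second. It is positive, so it can be normalized to give the state $f$.
\end{proof}

\begin{theorem} \label{general}
Let $\A \neq \C$ be a unital $C^*$-algebra, and let $Y$ be a nonzero operator space. Then $\Ml(\A \htimes Y) = \Al(\A \htimes Y) = \lambda(\A) \cong \A$.
\end{theorem}

\begin{proof}
Let $T$ have an implementing pair $(\sigma,S)$ with $\|S\| \leq 1$. Let $a \in \A$ be selfadjoint and not invertible, and choose a unit vector $\eta$ with $a\eta = 0$. Fix $0 \neq y \in Y$, a unit vector $\zeta \in H$, and $g \in Y^*$ with $\|g\| \leq 1$ and $g(y) = 0$. By Lemmas \ref{easy}, \ref{slice} and \ref{finish}, it suffices to show that $(\omega_\zeta \otimes g)(T(a \otimes y)) = 0$.

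Let $\mathcal{Q}$ be the set of positive semidefinite Hermitian quadratic forms $q$ on $Y$ such that $\sum_i q(z_i) \leq \|z\|^2$ for every finite column $z$ over $Y$. It contains $|g|^2$, and it is closed under increasing pointwise limits. By Zorn's lemma, $\mathcal{Q}$ has a maximal element $q \geq |g|^2$. Let $K$ be the Hilbert space obtained from $q$, and let $\beta : Y \to K$ be the canonical map. Then $\beta$ is column contractive, and $g = \langle \beta(\cdot), \kappa \rangle$ for some $\kappa \in K$. Take $\varphi$ as in Lemma \ref{test} and $f$ as in Lemma \ref{state}, and write $r(x) = f(\sigma(x)^*\sigma(x))$.

If $u \in \A$ is unitary, then $z \mapsto r(u \otimes z)$ belongs to $\mathcal{Q}$, and
\[
	r(u \otimes z) \geq \|\varphi(u \otimes z)\|^2 = q(z), \qquad z \in Y .
\]
By maximality, equality holds. So the positive semidefinite form $r - \|\varphi(\cdot)\|^2$ vanishes at $u \otimes y$ for every unitary $u$. Its null set is a subspace and the unitaries span $\A$, so it vanishes at $a \otimes y$. Therefore
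\[
	\|\varphi(T(a \otimes y))\|^2 \leq r(T(a \otimes y)) \leq r(a \otimes y) = \|\varphi(a \otimes y)\|^2 = 0 ,
\]
where the second inequality uses $S^*S \leq I$, and the last equality is Lemma \ref{test} (ii). Item (iii) of that lemma completes the proof.
\end{proof}

{\bf Remarks.} 1) The left $M$-projections on an operator space $X$ are the orthogonal projections in $\Al(X)$. So for $\A \neq \C$, the left $M$-projections on $\A \htimes Y$ are exactly the maps $\lambda(p)$ with $p$ a projection in $\A$, whatever $Y$ may be.

2) Both proofs use the functional calculus in the first factor. They do not recover the results of \cite{ABS} in which that factor is nonselfadjoint.

\end{document}
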